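\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\ $\blacksquare$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
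\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Kos}{\mathrm{Kos}}

\begin{document}

\title{Hochschild and cyclic homology via Verma modules for quantum groups and quantized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resolutions of quantum Verma modules are used to determine the Hochschild homology of $\C_q[G]$ and of all quantized flag manifolds, twisted by an arbitrary torus automorphism, for every simple $G$ and every positive $q\neq1$. Each weight component is computed by an explicit finite complex built from the Soergel bimodules of a braid. The twisted periodic cyclic homology is obtained in closed form.
\end{abstract}

\section{Introduction}

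Since the beginning of quantum group theory there have been two ways to speak of differential forms on a quantum space. One is S.L.~Woronowicz's notion of a covariant differential calculus \cite{Wo}. For quantized irreducible flag manifolds I.~Heckenberger and S.~Kolb constructed such a calculus of classical size \cite{HK06}, and in \cite{HK07} they derived it from the Bernstein-Gelfand-Gelfand resolution by generalized Verma modules. See \cite{Ta} for a recent treatment. The other is that of A.~Connes, in which forms are Hochschild homology classes and de Rham cohomology is periodic cyclic homology. It requires no choice of calculus, and it applies to the quantum group $\cA=\C_q[G]$ and to every flag manifold $\cB=\C_q[G/L_S]$. As the Haar state is not a trace, the two notions meet only after the homology has been twisted by an automorphism \cite{KMT}.

The second kind of forms has remained largely unknown. It was computed for $SL_2$ and the Podle\'s spheres, without twist in \cite{MNW} and with twist in \cite{HaKr}, \cite{Ha}. In higher rank P.~Feng and B.~Tsygan \cite{FT} treated the untwisted homology of $\cA$ for a formal deformation parameter. Beyond that one has Poincar\'e duality and the top degree for $\cA$ \cite{HaKr06}, \cite{BZ}, and nonzero classes of degree two for $\cB$ \cite{Ma}. To our knowledge there is no complete computation in any rank greater than one. The purpose of this paper is to give one in all ranks. As in \cite{HK07}, the answer is read off from Verma modules.

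Let $q>0$, $q\neq1$. Two points $t,t'$ of the maximal torus $T$ define the automorphism $\sigma(f)(u)=f(tut'^{-1})$ of $\cA$, and it preserves $\cB$. The twisted homology of $\cA$ is graded by pairs of weights $(\mu,\mu')$. Our main result, Theorem \ref{main}, expresses each graded piece, and likewise each piece for $\cB$, through a finite dimensional complex $X$. This complex depends only on the position of the four points $tq^{\mp\mu}$, $t'q^{\mp\mu'}$ relative to the Weyl group $W$. For each $G$ only finitely many complexes occur, and they do not involve $q$. We obtain the following consequences, where $r$ is the rank.
\begin{enumerate}
\item The ordinary Hochschild homology $HH_n(\cA)$ is a sum of copies of $\Lambda^n\C^r$, one for each pair of $W$-conjugate weights (Corollary \ref{unitary}).
\item The cohomology of every open Richardson variety occurs in the twisted homology of $\cA$. Such varieties appear already in the untwisted homology of flag manifolds (Corollary \ref{richardson}).
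\item For every twist the periodic cyclic homology of $\cB$ is even and has the classical dimension $|W/W_S|$. That of $\cA$ is $\Lambda\C^r$ if $t'\in Wt$, and zero otherwise (Theorem \ref{cyclic}).
\item For the modular twist every $T$-invariant cyclic cocycle on $\cB$ comes from a twisted trace by periodicity (Corollary \ref{cocycles}). This applies to the cocycles produced by covariant calculi, such as the one of \cite{SW} mentioned in \cite{HK07}.
\end{enumerate}
For $G=SL_n$ and regular parameters, $X$ is a reduction of the Hochschild degree zero part of the Khovanov-Rozansky complex of a braid \cite{Kh}. So one should not expect a more elementary answer in general. Non-periodic cyclic homology is determined as well, with one exception. In weight zero we compute it only for antidominant $t$, which includes the trivial and the modular twist.

We illustrate the result for the standard quantum sphere. Let $\rho$ be the fundamental weight of $SL_2$, let $t=q^{2m\rho}$ with $m$ real, and let $\mu=2k\rho$ with $k\in\Z$. Up to homotopy, the complexes attached to the two strand braids with $-1,0,1,2$ crossings are
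\[
0,\qquad \C,\qquad \C\xrightarrow{0}\C,\qquad \C\xrightarrow{0}\C\xrightarrow{0}\C .
\]
For $m=0$ and $k\neq0$ the braids $1$ and $-1$ contribute, so $HH_0,HH_1,HH_2$ have dimensions $1,1,0$ in weight $\mu$. For $k=0$ and $m$ a positive integer the braids $2$ and $0$ contribute, and the dimensions are $2,1,1$. For $k=0$ and all other $m$ they are $2,0,0$. The remaining components vanish. Compare \cite{MNW}, \cite{Ha}.

Several tools come from earlier work. The passage from Hochschild homology to modules over a double goes back to \cite{FT}, \cite{HKRS}, \cite{Bi}, and has a Poisson counterpart in \cite{EL}. We carry it out by means of Ocneanu's tube category, cp.~\cite{PSV}. The description of principal series by maps between Verma modules is due to A.~Joseph and G.~Letzter \cite{JL95}, see also \cite{VY}. Section \ref{functors} adapts the theory of projective functors of \cite{BG}, \cite{So90}, \cite{So92} to arbitrary quantum parameters.

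The paper is organized as follows. Section \ref{prel} defines the complexes $X$. Sections \ref{QG} and \ref{Verma} collect what we need about quantum groups and Verma modules. In Section \ref{functors} we resolve principal series by wall crossing functors. Section \ref{equiv} translates between these functors and matrices over $\cA$. The main results are proved in Section \ref{HH}. An appendix lists the notation.

\section{Preliminaries}\label{prel}

\subsection{Notations}

Let $G$ be a simply connected simple complex algebraic group of rank $r$. We write $R\supset R^+\supset\pi$ for its roots, positive roots and simple roots, $P$ for the weight lattice, $W$ for the Weyl group, and $\rho$ for half the sum of the positive roots. Fix a $W$-invariant scalar product, and let $T=\Hom(P,\C^\times)$. A subset $S\subset\pi$ determines a Levi subgroup $L_S$ with positive roots $R_S^+$ and Weyl group $W_S$.

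Throughout, $q>0$ and $q\neq1$. For $\lambda\in P\ot\mathbb R$ define $q^\lambda\in T$ by $q^\lambda(\mu)=q^{(\lambda,\mu)}$. Every $a\in T$ has a unique decomposition $a=\epsilon q^{2\lambda}$ with $|\epsilon|=1$. Put
\[
R_a=\{\alpha\in R\mid \epsilon(\alpha)=1,\ (\lambda,\alpha^\vee)\in\Z\},\qquad R_a^+=R_a\cap R^+ .
\]
This root system depends only on the coset $aq^{2P}$. Let $\pi_a$ be its basis and $W_a$ its Weyl group, with length function $l$. The group $W_a$ fixes $\epsilon$ and preserves the coset. We call $a$ \emph{antidominant} if $(\lambda,\alpha)\le0$ for all $\alpha\in R_a^+$, and \emph{$S$-dominant} if $(\lambda,\alpha)\ge0$ for all $\alpha\in R_a\cap R_S^+$. Every $W_S$-orbit contains an $S$-dominant point.

By Steinberg's theorem $\Stab_W(a)$ is generated by the reflections $s_\alpha$ with $a(\alpha)=1$. It is therefore contained in $W_a$. For antidominant $a$ it is the subgroup $W_J$ generated by the reflections in a subset $J\subset\pi_a$. We call $a$ \emph{regular} if its stabilizer is trivial. Since $(P,\alpha^\vee)=\Z$ for all roots $\alpha$, each coset $aq^{2P}$ contains antidominant points with $J=\emptyset$, and with $J=\{\beta\}$ for any given $\beta\in\pi_a$.

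A \emph{pair} is an element $p=(a,b)\in T\times T$ with $b\in aq^{2P}$. Every pair has the form
\[
p(t,\mu)=(tq^{-\mu},tq^{\mu})
\]
for unique $t\in T$ and $\mu\in P$. We say that $p'$ is \emph{linked} to $p$ if $p'\in u(W_aa\times W_ab)$ for some $u\in W$ acting diagonally. This is an equivalence relation. Linked pairs can be written as
\begin{equation}\label{linked}
p=(xa_0,\,yb_0),\qquad p'=(ux'a_0,\,uy'b_0),
\end{equation}
where $a_0,b_0$ are antidominant, $x,y,x',y'\in W_a$, and $uR_a^+\subset R^+$.

\subsection{Complexes of Soergel bimodules}\label{Soergel}

Let $D$ be the completed local ring of $T$ at $1$, with residue field $\C$. It is a power series ring in $r$ variables, and by the exponential map we regard roots as elements of $D$. Tensor products of $D$-bimodules are written by juxtaposition. Fix $a\in T$. For $J\subset\pi_a$ let $D^J$ be the ring of $W_J$-invariants, and put
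\[
B_J=D\ot_{D^J}D,\qquad \Gamma_JM=\{m\in M\mid zm=mz\text{ for all }z\in D^J\}
\]
for a bimodule $M$. For $\beta\in\pi_a$ consider the cochain complexes
\[
C_\beta=(D\to B_\beta),\qquad C_\beta^\vee=(B_\beta\to D)
\]
with $B_\beta=B_{\{\beta\}}$ in degree $0$. The first map sends $1$ to $\beta\ot1+1\ot\beta$, and the second is multiplication. For a reduced expression $w=s_{\beta_1}\cdots s_{\beta_k}$ in $W_a$ put $C_w=C_{\beta_1}\cdots C_{\beta_k}$. The symbol $\vee$ is extended to products by reversing their order. By \cite{Ro} the $C_\beta$ satisfy the braid relations up to homotopy equivalence, and $C_\beta^\vee$ is inverse to $C_\beta$.

\begin{definition}\label{Xdef}
Let $p,p'$ be as in (\ref{linked}), and let $W_J$ and $W_K$ be the stabilizers of $a_0$ and $b_0$. Put $F=C_{y^{-1}}C_x$ and $F'=C_{y'^{-1}}C_{x'}$, and define
\[
X(p,p')=\C\ot_D\Gamma_J(F^\vee B_KF').
\]
Both functors are applied term by term. If $p$ and $p'$ are not linked put $X(p,p')=0$.
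\end{definition}

Thus $X(p,p')$ is a bounded complex of finite dimensional right $D$-modules. Any choice in (\ref{linked}) may be used. The next lemma is known, cp.~\cite{EH}.

\begin{lemma}\label{halftwist}
Let $w_0$ be the longest element of $W_a$ and let $K=-w_0J$. Then $C_{w_0}^\vee B_KC_{w_0}$ is homotopy equivalent to $B_J$.
\end{lemma}

\begin{pf}
Conjugation by $C_{w_0}$ is a monoidal triangulated autoequivalence of the homotopy category. By the braid relations it sends $C_{-w_0\beta}$ to $C_\beta$. Now $B_\beta[1]$ is the cone of any generator of $\Hom(C_\beta,D[1])=D/\beta D$. Hence $B_{-w_0\beta}$ is sent to $B_\beta$. The bimodule $B_K$ is a summand of a product of bimodules $B_{-w_0\beta}$ \cite{So92}, so its image is a bimodule in degree $0$. Since $C_{w_0}$ is quasi-isomorphic to $D$ twisted by $w_0$, this bimodule is $B_J$.
\end{pf}

Suppose that $W_a=W$. For $v,w\in W$ let $\mathrm{Ri}_{v,w}$ be the open Richardson variety, that is, the intersection of the Schubert cell of $w$ with the opposite Schubert cell of $v$. It is empty or smooth of dimension $l(w)-l(v)$. By \cite{So90} and \cite{RSW}, see also \cite{GL}, one has
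\begin{equation}\label{rich}
H^n\big(\C\ot_D\Gamma_\emptyset(C_w^\vee C_v)\big)^*\cong H^{l(w)-l(v)-n}(\mathrm{Ri}_{v,w},\C).
\end{equation}
This will be used only in Corollary \ref{richardson}.

\section{Quantum groups}\label{QG}

\subsection{The algebras $U$, $\cA$ and $\cB$}

Let $U$ be the quantized enveloping algebra with generators $E_i$, $F_i$ and $K_\mu$, $\mu\in P$. Its relations are those used in \cite{HK07}, with $K_i=K_{\alpha_i}$, and its coproduct is given by
\[
E_i\mapsto E_i\ot K_i+1\ot E_i,\qquad F_i\mapsto F_i\ot1+K_i^{-1}\ot F_i,\qquad K_\mu\mapsto K_\mu\ot K_\mu .
\]
We use Sweedler notation. The antipode $\kappa$ satisfies $\kappa^2(u)=K_{2\rho}uK_{-2\rho}$. Let $\Rep$ be the category of finite dimensional $U$-modules with weights in $P$. The universal $R$-matrix $\cR$ satisfies $\cR(u_{(1)}\ot u_{(2)})=(u_{(2)}\ot u_{(1)})\cR$. On vectors of weights $\mu,\nu$ it acts by $q^{(\mu,\nu)}$, plus terms which raise the first weight and lower the second.

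The Hopf algebra $\cA=\C_q[G]$ is spanned by the matrix coefficients $c_{\xi,v}(u)=\xi(uv)$ of objects of $\Rep$. Points of $T$ act on these objects and thus define characters of $\cA$. We give $c_{\xi,v}$ the degree $(\mu,\mu')$ if $\xi\in(V_\mu)^*$ and $v\in V_{\mu'}$. Let $U_S$ be generated by all $K_\mu$ and by the $E_i,F_i$ with $\alpha_i\in S$. The quantized flag manifold $\cB=\C_q[G/L_S]$ is the algebra of $U_S$-invariants for the action $uc_{\xi,v}=c_{\xi,uv}$. It is graded by $\mu$.

For a $U$-bimodule $M$ consider the adjoint action $m\mapsto u_{(1)}m\kappa(u_{(2)})$. Let $M^\fin$ be the sum of all submodules which belong to $\Rep$. Let $Z$ be the center of $U$. For $f\in\cA$ put $l^+(f)=(\id\ot f)(\cR)$ and $l^-(f)=(f\ot\id)(\cR^{-1})$.

\begin{theorem}[\cite{JL94}, \cite{Jo}; for real $q$ see \cite{VY}]\label{JL}\

(i) The map $f\mapsto l^-(f_{(1)})\kappa(l^+(f_{(2)}))$ is a bijection $\cA\to U^\fin$.

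(ii) For $V\in\Rep$ the $Z$-module $\Hom_U(V,U^\fin)$ is free of rank $\dim V_0$.

(iii) There is an isomorphism $Z\cong\C[T]^W$ such that $z\in Z$ acts on a module of highest weight $\Lambda\in T$ by $z(\Lambda^2q^{2\rho})$.
\end{theorem}

We write $\C_a$ for the residue field of $Z$ at $Wa$ and $\hat Z_a$ for the completion.

\subsection{Twisted homology}

For $t,t'\in T$ let $\sigma=\sigma_{t,t'}$ be the automorphism of $\cA$ which acts in degree $(\mu,\mu')$ by $t(\mu)t'(\mu')^{-1}$. Its restriction $\sigma_t$ to $\cB$ depends only on $t$. The spaces $\cA^{\ot(n+1)}$ form a paracyclic module with cyclic operator
\[
f_0\ot\dots\ot f_n\mapsto\sigma(f_n)\ot f_0\ot\dots\ot f_{n-1}.
\]
The faces $d_i$ with $i<n$ multiply $f_i$ and $f_{i+1}$, and $d_n$ is the cyclic operator followed by $d_0$. The simplicial homology is $HH^\sigma_*(\cA)$. The $\sigma$-invariant part is a cyclic module with the same homology. It defines the cyclic homology $HC_*^\sigma(\cA)$, its periodicity operator $\mathsf S$, and the periodic homology $HP^\sigma_*(\cA)$ \cite{KMT}, \cite{HaKr}. The same definitions apply to $\cB$. Subscripts $(\mu,\mu')$ and $\mu$ denote the components of given total degree, which we call weight components.

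\section{Quantum Verma modules}\label{Verma}

For all $a\in T$ choose $\Lambda_a\in T$ such that $\Lambda_a^2q^{2\rho}=a$ and $\Lambda_{aq^{2\mu}}=\Lambda_aq^\mu$ for $\mu\in P$. Let $M(a)$, $M^\vee(a)$ and $L(a)$ be the Verma module, the dual Verma module and the simple module of highest weight $\Lambda_a$.

\begin{theorem}[\cite{JL95}, \cite{Jo}; for real $q$ see \cite{VY}]\label{Vermafacts}\

(i) The module $M(a)$ has finite length, and its composition factors have the form $L(wa)$ with $w\in W_a$. If $d\in W_aa$ is antidominant then $M(d)$ is simple and embeds into $M(a)$.

(ii) The algebra $U^\fin\ot_Z\C_a$ acts faithfully on $M(a)$.
\end{theorem}

In (i) the multiplicity of $L(d)=M(d)$ in $M(a)$ is one. Otherwise a comparison of characters would make Kostant's partition function grow exponentially.

Let $\tau\in T(D)$ be the tautological point, and let $\tau^{1/2}$ be its square root congruent to $1$. Let $\Delta(a)$ and $\nabla(a)$ be the Verma module and the dual Verma module over $D$ of highest weight $\Lambda_a\tau^{1/2}$. An element $z\in Z$ acts on them by $z(a\tau)$. This identifies $\hat Z_a$ with the invariants of $\Stab_W(a)$ in $D$, over which $D$ is free.

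Let $\cO$ be the category of finitely generated $U\ot D$-modules which are sums of weight spaces of weights $\Lambda_a\tau^{1/2}$, and on which the $E_i$ generate a locally nilpotent action. We recall the formal properties of such deformed categories \cite{So90}, \cite{Fi}. After truncation of the weights, each weight space functor is represented by a projective module with a $\Delta$-flag. Lifting idempotents and using Theorem \ref{Vermafacts}(i), one obtains projective covers $P(a)$ of the $L(a)$, and a decomposition of $\cO$ into blocks indexed by the finite sets $W_aa$. If $M$ has free weight spaces then $\Hom(P(a),M)$ is free over $D$, and its rank is the multiplicity of $L(a)$ in $M\ot_D\C$. Moreover,
\begin{equation}\label{ext}
\Ext^n(\Delta(a),\nabla(b))=0\quad\text{for }n>0,
\end{equation}
and $\Delta(a)=\nabla(a)$ for antidominant $a$. A $\Delta$-flag can be ordered so that the higher weights form submodules, and a $\nabla$-flag so that the lower weights do.

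For $V\in\Rep$ the module $V\ot\Delta(a)$ has a flag in which $\Delta(aq^{2\mu})$ occurs $\dim V_\mu$ times. The same holds for $\nabla$. Let $v_a$ be the generator of $\Delta(a)$, and let $\langle\,\cdot\,\rangle$ denote the coefficient of the highest weight vector. Then
\begin{equation}\label{frob}
\Hom(V\ot\Delta(a),\nabla(aq^{2\mu}))\cong(V_\mu)^*\ot D,\qquad\phi\mapsto\langle\phi(\,\cdot\ot v_a)\rangle .
\end{equation}

\section{Projective functors}\label{functors}

\subsection{Notation and linkage}

Let $\cP$ be the category with the same objects as $\Rep$ in which $\cP(V,V')$ consists of the natural transformations from $V\ot-$ to $V'\ot-$ on all $U$-modules. These are the bimodule maps $V\ot U\to V'\ot U$. Hence
\[
\cP(V,V')=\Hom_U(V,V'\ot U^\fin).
\]
The center acts on $V\ot M$ in two ways. The \emph{inner} action is that on $M$, and the \emph{outer} action is that on the whole module. By Theorem \ref{JL}(ii), $\cP(V,V')$ is free of finite rank for the inner action. The functor $V^*\ot-$ is left and right adjoint to $V\ot-$, and passage to adjoint transformations interchanges the two actions.

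Let $\cP_a$ be the idempotent completion of $\cP\ot_Z\hat Z_a$, formed with the inner action. Its objects are exact functors on $U\ot_Z\hat Z_a$-modules. Their endomorphism rings are finite over $\hat Z_a$. So $\cP_a$ is the direct sum of subcategories $\cP_{b,a}$, $b\in T/W$, on which the outer action extends to $\hat Z_b$. The morphism spaces of $\cP_{b,a}$ arise by completion at the maximal ideal $(b,a)$ of $Z\ot Z$. Therefore composition of functors and both adjunctions pass to these categories. We write $\Hom(\theta,\theta')$ for morphisms in them.

\begin{lemma}\label{BGlemma}
For antidominant $a$ and $\theta,\theta'\in\cP_a$, evaluation is an isomorphism
\[
\Hom(\theta,\theta')\ot_{\hat Z_a}D\to\Hom_\cO(\theta\Delta(a),\theta'\Delta(a)).
\]
\end{lemma}

\begin{pf}
By additivity and adjunction we may take $\theta=V\ot-$ and $\theta'=\id$. Both sides are then free of rank $\dim V_0$, by Theorem \ref{JL}(ii) and (\ref{frob}). Modulo the maximal ideal of $D$ the map is injective by Theorem \ref{Vermafacts}(ii).
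\end{pf}

\begin{lemma}\label{idem}
Let $\mathfrak o\subset Wa\times Wb$ be a linkage class. Each $V\in\Rep$ has an idempotent endomorphism $e_{\mathfrak o}$ in $\cP_a$ which, for all $a'\in Wa$, projects $V\ot\Delta(a')$ and $V\ot\nabla(a')$ onto the block $\{b'\mid(a',b')\in\mathfrak o\}$. These idempotents commute with all morphisms. Both adjunctions take $e_{\mathfrak o}$ to the idempotent of $V^*$ for the class of the reversed pairs.
\end{lemma}

\begin{pf}
The given set is a single $W_{a'}$-orbit because $\Stab_W(a')\subset W_{a'}$. For a pair $p'=(a',b')\in Wa\times Wb$ let $\mathfrak p(p')$ be the kernel of
\begin{equation}\label{branch}
\hat Z_b\,\hat\ot\,\hat Z_a\to D,\qquad z\ot z'\mapsto z(b'\tau)z'(a'\tau).
\end{equation}
Two pairs give the same prime ideal if and only if they are $W$-conjugate. Indeed, conjugation changes (\ref{branch}) by an automorphism of $D$. For the converse we may assume that the pairs are $(a',b')$ and $(a',b'')$. The field $\Frac D$ is Galois over $\Frac\hat Z_a$ with group $\Stab_W(a')$, so after a further conjugation the two maps agree. Then $b''\tau\in W(b'\tau)$, which forces $b''=b'$.

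Over $\Frac D$ the modules $V\ot\Delta(a')$ and $V\ot\nabla(a')$ coincide. They are direct sums of simple modules $\Delta(b')$, on which $Z\ot Z$ acts by (\ref{branch}). Let $E$ be the endomorphism ring of the component of $V$ in $\cP_{b,a}$. By Lemma \ref{BGlemma}, $E\ot\Frac\hat Z_a$ is the product of its localizations at the primes $\mathfrak p(p')$. Let $e_{\mathfrak o}$ be the unit of the factors with $p'\in\mathfrak o$. It acts as the required block projection, and hence preserves $V\ot\Delta(a')$. Taking $a'$ antidominant, Lemma \ref{BGlemma} gives
\[
e_{\mathfrak o}\in(E\ot D)\cap(E\ot\Frac\hat Z_a)=E .
\]
The remaining claims follow from the description of $e_{\mathfrak o}$ by prime ideals.
\end{pf}

\subsection{Translation functors}

Let $c$ and $d=cq^{2\nu}$ be antidominant, and let $V$ be the simple module of extremal weight $\nu$. Define $\theta_c^d\in\cP_{d,c}$ as the image of $e_{\mathfrak o}$ on $V$, where $\mathfrak o$ is the class of $(c,d)$. By Lemma \ref{idem} the functors $\theta_c^d$ and $\theta_d^c$ are biadjoint. They depend only on the $W$-orbit of $(c,d)$.

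From now on $c$ is regular and $d$ has stabilizer $W_J$. We identify $\hat Z_c=D$ and $\hat Z_d=D^J$.

\begin{lemma}\label{transl}
(i) For $w\in W_c$ one has $\theta_c^d\Delta(wc)\cong\Delta(wd)$. The module $\theta_d^c\Delta(wd)$ has a flag with subquotients $\Delta(wvc)$, $v\in W_J$, each occurring once. The same holds for $\nabla$.

(ii) One has $\End(\theta_c^d)=D$ by the inner action and $\End(\theta_d^c)=D$ by the outer action. In both cases the other action is the inclusion of $D^J$.

(iii) The unit $\id\to\theta_c^d\theta_d^c$ and the action of $D$ between the two factors induce an isomorphism $D\ot_{D^J}\id\cong\theta_c^d\theta_d^c$.
\end{lemma}

\begin{pf}
(i) Write $c=\epsilon q^{2\lambda}$. A point of $W_c\lambda$ and a point of $W_c(\lambda+\nu)$ have distance at least $|\nu|$, with equality if and only if they lie in a common closed chamber of $W_c$. The weights of $V$ and $V^*$ have length at most $|\nu|$, and the extremal ones have multiplicity one. This gives (i).

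(ii) The claim for $\theta_c^d$ follows from Lemma \ref{BGlemma} and $\theta_c^d\Delta(c)\cong\Delta(d)$. The claim for $\theta_d^c$ follows by adjunction.

(iii) By (ii) the unit freely generates $\Hom(\id,\theta_c^d\theta_d^c)$ over $D$. By (i) and (\ref{ext}) the module $\theta_c^d\theta_d^c\Delta(d)$ is a direct sum of copies of $\Delta(d)$. Thus Lemma \ref{BGlemma} shows that the morphism in question becomes invertible after the faithfully flat extension $D^J\subset D$. Hence it is invertible.
\end{pf}

Put $\Theta_d=\theta_d^c\theta_c^d$. For each $\beta\in\pi_c$ choose $d$ with $J=\{\beta\}$ and write $\Theta_\beta=\Theta_d$. The unit and the counit give complexes of functors
\[
\cC_\beta=(\id\to\Theta_\beta),\qquad\cC_\beta^\vee=(\Theta_\beta\to\id)
\]
with $\Theta_\beta$ in degree $0$. By Lemma \ref{transl}(ii) each differential generates a morphism space which is free of rank one over $D$. Hence the two complexes are biadjoint. Define $\cC_w$ and $\cC_w^\vee$ as in Section \ref{Soergel}.

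\begin{proposition}\label{Vprop}
Let $\cG$ be a product of factors $\Theta_d$, $\cC_\beta$, $\cC_\beta^\vee$, and let $\overline\cG$ be the corresponding product of factors $B_J$, $C_\beta$, $C_\beta^\vee$. Then
\[
\Hom^\bullet(\id,\cG)\cong\Gamma_\emptyset\overline\cG
\]
as complexes, compatibly with the action of $D$ between any two factors.
\end{proposition}

\begin{pf}
Consider the exact functors $\V_d=\Hom(P(d),-)$ and $\V=\V_c$ on the blocks of $d$ and $c$. The values of $\V$ are bimodules, with $\hat Z_c$ acting on the left and the scalars $D$ on the right. By the multiplicity statement after Theorem \ref{Vermafacts}, $\V\nabla(wc)$ is free of rank one. Its left action is twisted by $w$.

The projective module $\theta_d^cP(d)$ is isomorphic to $P(c)$. Indeed, the dimension of its space of maps to $L(wc)$ is the multiplicity of $L(d)$ in $\theta_c^dL(wc)$. Now $\theta_c^dM(wc)=M(wd)$ contains $L(d)$ once, and the submodule $\theta_c^dM(c)$ accounts for this. So the multiplicity is $1$ for $w=1$ and $0$ otherwise. It follows that $\V\cong\V_d\theta_c^d$. Lemma \ref{transl}(ii),(iii) now yields natural isomorphisms
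\[
\V\Theta_dM\cong\V_d\theta_c^d\theta_d^c\theta_c^dM\cong D\ot_{D^J}\V M .
\]

By the triangle identity the counit $\Theta_d\to\id$ becomes multiplication. Let $\eta:\id\to\Theta_\beta$ be the unit. By Lemma \ref{transl}(ii) the morphism
\begin{equation}\label{split}
\theta_c^d\eta:\ \theta_c^d\to D\ot_{D^J}\theta_c^d
\end{equation}
is given by an element of $B_\beta$. This element lies in $\Gamma_\emptyset B_\beta$ because $\eta$ commutes with the center. So it is a multiple of $\beta\ot1+1\ot\beta$. The factor is invertible, because (\ref{split}) is split injective by the triangle identity. We conclude that $\V\cG\Delta(c)\cong\overline\cG$.

Each term $M$ of $\cG\Delta(c)$ has a $\nabla$-flag. Since $c$ is lowest in its block, the copies of $\nabla(c)$ form a submodule $M'$. The bimodules $\V\nabla(wc)$ with $w\neq1$ are killed by $\Gamma_\emptyset$. Hence
\[
\Hom(\Delta(c),M)=\Hom(\Delta(c),M')\cong\V M'=\Gamma_\emptyset\V M .
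\]
Lemma \ref{BGlemma} completes the proof.
\end{pf}

As $D$ has rank two over $D^{\{\beta\}}$, the cokernel of (\ref{split}) is $\theta_c^d$. This gives a homotopy equivalence
\begin{equation}\label{absorb}
\Theta_\beta\,\cC_\beta\simeq\Theta_\beta .
\end{equation}

\subsection{Resolutions of the principal series}

For a pair $p=(a,b)$ define functors on $\cP_a$, and by restriction on $\cP$, by
\[
\tilde I_p(\theta)=\Hom_\cO(\theta\Delta(a),\nabla(b)),\qquad\tilde Y_p(\theta)=\Hom_D(\tilde I_p(\theta),D).
\]
Their values are free $D$-modules of finite rank. Let $I_p$ and $Y_p$ be their reductions modulo the maximal ideal of $D$. We regard contravariant functors as right $\cP$-modules and covariant functors as left $\cP$-modules. The $I_p$ are the principal series.

\begin{proposition}\label{resol}
Let $p=(xa_0,yb_0)$ be as in (\ref{linked}), and let $c\in a_0q^{2P}$ be regular and antidominant. Put $\cF=\cC_{y^{-1}}\cC_x$. Then the complex $\theta_c^{b_0}\cF\theta_{a_0}^c$ represents a projective resolution of $\tilde I_p$ over $\cP_a$. Up to an automorphism of $D$, the scalars act through $\End(\theta_{a_0}^c)=D$.
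\end{proposition}

\begin{pf}
If $l(ws_\beta)>l(w)$ then $ws_\beta c$ is higher than $wc$. So Lemma \ref{transl}(i) gives exact sequences
\begin{gather*}
0\to\nabla(wc)\to\Theta_\beta\nabla(wc)\to\nabla(ws_\beta c)\to0,\\
0\to\Delta(ws_\beta c)\to\Theta_\beta\Delta(wc)\to\Delta(wc)\to0 .
\end{gather*}
The injection in the first line generates $\Hom(\nabla(wc),\Theta_\beta\nabla(wc))$. By adjunction so does the unit, and we may take the injection to be the unit. Likewise the surjection in the second line is the counit. By induction we obtain quasi-isomorphisms
\[
\cC_{y^{-1}}\Delta(c)\to\nabla(yc),\qquad\Delta(xc)\to\cC_x^\vee\Delta(c).
\]
All terms of these two complexes have both kinds of flags. By (\ref{ext}) and Lemma \ref{BGlemma} we obtain, naturally in $\theta\in\cP_c$,
\[
\tilde I_{(xc,yc)}(\theta)\simeq\Hom^\bullet(\theta\,\cC_x^\vee,\cC_{y^{-1}})\cong\Hom^\bullet(\theta,\cF).
\]

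For $\theta\in\cP_{b,a}$, Lemma \ref{transl}(i) and adjunction give
\[
\tilde I_p(\theta)\cong\tilde I_{(xc,yc)}(\theta_{b_0}^c\theta\,\theta_c^{a_0})\simeq\Hom^\bullet(\theta,\theta_c^{b_0}\cF\theta_{a_0}^c).
\]
Both ends vanish on the other summands of $\cP_a$. Finally, the scalars act on $\Delta(xc)$ through $\hat Z_c$, twisted by $x$. They therefore act through $\End(\theta_c^{a_0})$ in the middle term, and through $\End(\theta_{a_0}^c)$ in the last one.
\end{pf}

Let $\Kos$ be the Koszul resolution of the $D$-module $\C$. By the proposition, $\Kos\ot_D\theta_c^{b_0}\cF\theta_{a_0}^c$ represents a projective resolution of $I_p$.

\begin{proposition}\label{torprop}
For all pairs $p,p'$ one has
\[
I_p\ot^L_\cP\tilde Y_{p'}\cong X(p,p')^*
\]
in the derived category of $D$-modules, up to an automorphism of $D$. Here $*$ is the dual over $\C$.
\end{proposition}

\begin{pf}
Let $a,a'$ be the first entries of $p,p'$. The ring $\hat Z_{a'}$ is flat over $Z$, and $I_p\ot_Z\hat Z_{a'}$ equals $I_p$ if $a'\in Wa$ and $0$ otherwise. So we may assume $a'\in Wa$ and compute over $\cP_a$. If the pairs are not linked, the idempotent of the class of $p$ acts by $1$ on $I_p$ and by $0$ on $\tilde Y_{p'}$. Then the left hand side vanishes.

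Now assume (\ref{linked}). Apply Proposition \ref{resol} to $p$ with the point $c$, and to $p'$ with the point $uc$. Since translation functors depend only on $W$-orbits of pairs, the two resolutions are
\[
Q=\theta_c^{b_0}\cF\theta_{a_0}^c,\qquad Q'=\theta_c^{b_0}\cF'\theta_{a_0}^c,\qquad\text{where }\cF'=\cC_{y'^{-1}}\cC_{x'} .
\]
Adjunction and Proposition \ref{Vprop} give
\begin{align*}
\Hom^\bullet(Q,Q')&\cong\Hom^\bullet(\id,\cF^\vee\Theta_{b_0}\cF'\Theta_{a_0})\\
&\cong\Gamma_\emptyset(F^\vee B_KF'B_J)\cong\Gamma_J(F^\vee B_KF').
\end{align*}
The last step holds because $D^J\subset D$ is a Frobenius extension. The action of $D$ on $Q$ becomes the left action on the last complex. It is the inner action on the second complex, so all terms are free for it. The action of $D$ on $Q'$ becomes the right action. Consequently
\[
\tilde I_{p'}(\Kos\ot_DQ)\simeq\Hom^\bullet(\Kos\ot_DQ,Q')\simeq X(p,p')[-r].
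\]
The left hand side is a bounded complex of free $D$-modules of finite rank, and its $D$-dual is $I_p\ot^L\tilde Y_{p'}$. The claim follows from local duality, which says that $R\Hom_D(X,D)\cong X^*[-r]$ for complexes $X$ of finite length.
\end{pf}

\section{Categorical equivalence}\label{equiv}

\subsection{The tube category}

Let $\cM$ be the category of right $\cA$-modules which are also $U$-modules, are sums of objects of $\Rep$, and satisfy the anti-Yetter-Drinfeld condition
\begin{equation}\label{ayd}
u(mf)=f_{(1)}(\kappa^{-1}(u_{(1)}))\,f_{(3)}(u_{(3)})\,(u_{(2)}m)f_{(2)} .
\end{equation}
For $V\in\Rep$ this formula extends the action on $V\ot1$ to the free module $V\ot\cA$. One has $\Hom_\cM(V\ot\cA,M)=\Hom_U(V,M)$.

Let $\cT$ be the category with the objects of $\Rep$ and with $\cT(V,V')=\Hom_\cM(V\ot\cA,V'\ot\cA)$. Its morphisms are the matrices $\Phi\in\Hom_\C(V,V')\ot\cA$ such that
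\begin{equation}\label{tube}
\Phi(u_{(1)}u')\,u_{(2)}=u_{(1)}\,\Phi(u'u_{(2)})\qquad\text{for all }u,u'\in U .
\end{equation}
The constant matrices form the subcategory $\Rep$. By the Peter-Weyl decomposition
\begin{equation}\label{PW}
\cT(V,V')\cong\bigoplus_{N\text{ simple}}\Hom_U(N\ot V,V'\ot N),
\end{equation}
where $g$ corresponds to $\Phi(u)=\mathrm{tr}_N((1\ot u)\circ g\circ\mathrm{flip})$. This formula makes sense for every $N\in\Rep$, and module maps on the factor $N$ may be moved around the trace. The composite of $g$ followed by $g'$ corresponds to $(g'\ot\id)(\id\ot g)$.

The identity of $N\ot V\ot N$ defines the \emph{rotation} $\varrho_{V,N}\in\cT(V\ot N,N\ot V)$. Its matrix is $u\mapsto\mathrm{flip}\circ(1\ot u)$. Rotations are invertible and natural in $V$ and $N$. They satisfy
\begin{equation}\label{rot}
\varrho_{V,\C}=\id,\qquad\varrho_{V,N\ot N'}=\varrho_{N'\ot V,N}\circ\varrho_{V\ot N,N'} .
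\end{equation}

\begin{proposition}\label{P=T}
There is an isomorphism $\cP\cong\cT$ which is the identity on objects and has the following property. For $p=p(t,\mu)$ one has $\tilde Y_p(V)=V_\mu\ot D$, and a matrix $\Phi$ acts on this functor by $\Phi((t\tau)^{-1})$.
\end{proposition}

\begin{pf}
On a $U$-bimodule $M$ define
\[
m\cdot f=f_{(1)}(K_{-2\rho})\,l^-(f_{(2)})\,m\,\kappa(l^+(f_{(3)})).
\]
If $M$ is viewed as a left $U\ot U$-module, this is the action of $(\id\ot\id\ot f)(\Xi)$, where $\Xi=(1\ot1\ot K_{-2\rho})\cR_{31}^{-1}\cR_{23}$. The coproduct applied to the third leg of $\Xi$ gives $\Xi_{124}\Xi_{123}$, so we have a right action of $\cA$. The relation
\[
\Xi\,(u_{(1)}\ot u_{(2)}\ot u_{(3)})=(u_{(2)}\ot u_{(3)}\ot\kappa^{-2}(u_{(1)}))\,\Xi
\]
gives (\ref{ayd}). Thus $M\mapsto M^\fin$ is a functor from bimodules to $\cM$.

For $M=V\ot U$ the canonical morphism $V\ot\cA\to V\ot U^\fin$ is
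\[
v\ot f\mapsto f_{(1)}(K_{-2\rho})\,l^-(f_{(2)})v\ot l^-(f_{(3)})\kappa(l^+(f_{(4)})).
\]
It is bijective, by Theorem \ref{JL}(i) and because $f\mapsto f_{(1)}(K_{-2\rho})l^-(f_{(2)})$ is convolution invertible. Hence the functor restricts to an isomorphism $\cP\cong\cT$.

Finally let $p=(a,b)$ and $M=\Hom_D(\Delta(a),\nabla(b))$. By the triangularity of $\cR$, the functional $\phi\mapsto\langle\phi(v_a)\rangle$ transforms under $\cA$ by the character
\[
(q^{2\rho}\Lambda_b\Lambda_a\tau)^{-1}=(t\tau)^{-1}.
\]
Since $\tilde I_p(V)=\Hom_\cM(V\ot\cA,M^\fin)$, the last claim follows from (\ref{frob}).
\end{pf}

We now identify $\cP$ with $\cT$. In particular $\Phi\in\cT(\C,\C)$ is the element $t\mapsto\Phi(t^{-1})$ of $Z=\C[T]^W$. Put
\[
Y_t=\bigoplus_\mu Y_{p(t,\mu)},\qquad I_t=\bigoplus_\mu I_{p(t,\mu)} .
\]
Then $Y_t(V)=V$ and $I_t(V)=V^*$.

\subsection{Levi subgroups}

Define $\cT_S$ in the same way as $\cT$, with $U_S$ in place of $U$. Restriction of matrix coefficients gives functors $\cT\to\cT_S\to\cT_\emptyset$ which preserve rotations. We obtain left $\cT$-modules
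\[
Y^S(V)=\cT_S(\C,V).
\]
They carry a commuting action of $Z_S=\cT_S(\C,\C)=\C[T]^{W_S}$. One has $Y^\emptyset(V)=V_0\ot\C[T]$. By Proposition \ref{P=T} the completion of $Y^\emptyset$ at $t$ is $\tilde Y_{(t,t)}$.

\begin{lemma}\label{Levi}
Let $t$ be $S$-dominant, and map $Z_S$ to $D$ by $z\mapsto z(t\tau)$. Then restriction induces an isomorphism $Y^S\ot_{Z_S}D\cong\tilde Y_{(t,t)}$.
\end{lemma}

\begin{pf}
We have to show that $\cT_S(\C,V)\ot_{Z_S}D\to V_0\ot D$ is bijective. First let $S=\pi$. Both sides are free of the same rank, so we may reduce modulo the maximal ideal. By Theorem \ref{Vermafacts}(ii) the left hand side then embeds into $\Hom(M(t),V\ot M(t))$. By Proposition \ref{P=T} the map is given by the composition pairing of this space with $\Hom(V\ot M(t),M^\vee(t))$. As $t$ is highest in its block, the two spaces are the $\Lambda_t$-weight space of the block component of $V\ot M(t)$ and its dual. So the pairing is perfect.

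The claim follows for the product of the simply connected derived group of $L_S$ and its connected center. The group $L_S$ is the quotient of this product by a finite central subgroup. The spaces $Z_S$ and $\cT_S(\C,V)$ are the invariants of that subgroup in the corresponding spaces for the product. The subgroup acts freely on the connected center, so the extension of $Z_S$ is \'etale and the completions agree.
\end{pf}

\section{Hochschild and cyclic homology}\label{HH}

\subsection{The Hochschild complex as a bar construction}

For a right $\cT$-module $I$ and a left $\cT$-module $Y$ define
\[
\Ch_n(I,Y)=\bigoplus_{V_0,\dots,V_n\text{ simple}}I(V_0\ot\dots\ot V_n)\ot Y(V_0\ot\dots\ot V_n).
\]
Since $\Rep$ is semisimple this is the coend over all objects $V_i$ of $\Rep$. For $i<n$ the face $d_i$ regards $V_i\ot V_{i+1}$ as a single factor. The degeneracies insert the trivial module. The cyclic operator is $I(\varrho)^{-1}\ot Y(\varrho)$, where $\varrho$ rotates $V_n$ to the front, and $d_n$ is the cyclic operator followed by $d_0$. By (\ref{rot}) this is a paracyclic module. It is exact in $I$ and in $Y$.

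Call a $\cT$-module \emph{stable} if all $\varrho_{\C,V}$ act as the identity. If $I$ and $Y$ are stable then $\Ch(I,Y)$ is a cyclic module. The modules $I_{(t,t)}$ and $Y_{(t,t)}$ are stable by Proposition \ref{P=T}. The module $Y^S$ is stable by (\ref{tube}) with $u'=1$.

\begin{proposition}\label{bar}
(i) The paracyclic module of $(\cA,\sigma_{t,t'})$ is $\Ch(I_t,Y_{t'})$.

(ii) The paracyclic module of $(\cB,\sigma_t)$ maps quasi-isomorphically to $\Ch(I_t,Y^S)$.

(iii) For every $Y$ the simplicial homology of $\Ch(I_t,Y)$ is $\Tor_*^\cT(I_t,Y)$.

\noindent In (i) and (ii) the weight components correspond to the summands $I_{p(t,\mu)}$ and $Y_{p(t',\mu')}$.
\end{proposition}

\begin{pf}
Part (i) is the Peter-Weyl decomposition of $\cA^{\ot(n+1)}$. Indeed, the cyclic operator moves the last factor $c_{\xi,v}$ to the front and replaces it by $c_{\xi t,\,t'^{-1}v}=\sigma(c_{\xi,v})$.

For (ii) let $\cE_S$ be the linear category whose objects are the simple finite dimensional $U_S$-modules with weights in $P$, and in which
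\[
\cE_S(N,N')=\Hom_{U_S}(N,\cA\ot N').
\]
These are the maps $\cA\ot N\to\cA\ot N'$ of $U_S$-equivariant left $\cA$-modules. We compose them from left to right, so that $\cE_S(\C,\C)=\cB$. The automorphism $\sigma_{t,1}$ acts on $\cE_S$ and fixes all objects. By (\ref{PW}) and semisimplicity,
\[
Y^S(V_0\ot\dots\ot V_n)=\bigoplus_{N_0,\dots,N_n}\ \bigotimes_{i=0}^n\Hom_{U_S}(N_i,V_i\ot N_{i+1}),\qquad N_{n+1}=N_0 .
\]
The rotation tensors a morphism with $\id_{V_n}$ on the left. Moving the last factor around the trace, one sees that it permutes the factors on the right hand side cyclically. Hence $\Ch(I_t,Y^S)$ is the twisted cyclic bar construction of $\cE_S$.

Every $N$ is a summand of some $V\in\Rep$ by \cite[Lemma 2.1]{HK07}. By the fundamental theorem on Hopf modules, $\cA\ot V$ is a sum of copies of $\cA$. So the inclusion $\cB\subset\cE_S$ is a Morita equivalence, and (ii) follows.

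For (iii) first let $Y=\cT(V,-)$. In the decomposition above, with $S=\pi$, the first factor becomes $\Hom_U(N_0\ot V,V_0\ot N_1)$. Thus $\Ch(I_t,Y)$ is the Hochschild complex of $\cE_\pi$ with coefficients in the twisted bimodule $\Hom_U(N\ot V,\cA\ot N')$. The category $\cE_\pi$ is Morita equivalent to $\C$. So the homology is concentrated in degree $0$, where it is $\Hom_U(V,\cA)=V^*$. The natural augmentation $\Ch_0(I_t,Y)\to I_t\ot_\cT Y=V^*$ is the identity on this space. The general case follows by resolving $Y$ by sums of representable modules.
\end{pf}

We can now prove the main result.

\begin{theorem}\label{main}
Let $q>0$, $q\neq1$, let $t,t'\in T$, and let $\mu,\mu'\in P$.

(i) For $\cA=\C_q[G]$ and $\sigma=\sigma_{t,t'}$ one has
\[
HH_n^\sigma(\cA)_{\mu,\mu'}\cong\Tor_n^D\big(X(p(t,\mu),p(t',\mu'))^*,\C\big).
\]

(ii) For every $S\subset\pi$ and $\cB=\C_q[G/L_S]$ one has
\[
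\dim HH_n^{\sigma_t}(\cB)_\mu=\sum_a\frac{\dim H^n\big(X(p(t,\mu),(a,a))\big)}{|\Stab_{W_S}(a)|},
\]
where $a$ runs through $S$-dominant representatives of the $W_S$-orbits in $W(tq^\mu)$.
\end{theorem}

\begin{pf}
Put $p=p(t,\mu)$ and $p'=p(t',\mu')$. By Proposition \ref{bar} the left hand side of (i) is $\Tor^\cT_n(I_p,Y_{p'})$. Since $Y_{p'}=\tilde Y_{p'}\ot^L_D\C$, Proposition \ref{torprop} gives (i).

Similarly, $HH_n^{\sigma_t}(\cB)_\mu$ is the $Z_S$-module $\Tor_n^\cT(I_p,Y^S)$. For $S$-dominant $a$ the ring $D$ is free of rank $|\Stab_{W_S}(a)|$ over the completion of $Z_S$ at $a$. By Lemma \ref{Levi} and Proposition \ref{torprop},
\[
\Tor_n^\cT(I_p,Y^S)\ot_{Z_S}D\cong H^n\big(X(p,(a,a))\big)^* .
\]
So the localization at $a$ has the dimension given by the corresponding term in (ii), and it vanishes unless $a\in W(tq^\mu)$. The module is therefore the direct sum of these localizations.
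\end{pf}

\subsection{Explicit formulas}

\begin{cor}\label{unitary}
Let $|t|=|t'|=1$, for instance $\sigma=\id$. Then $HH_n^\sigma(\cA)_{\mu,\mu'}$ has dimension $\binom rn$ if $(t',\mu')\in W(t,\mu)$. Otherwise it is zero.
\end{cor}

\begin{pf}
Let $p=p(t,\mu)=(a,b)$. By polar decomposition, $p(t',\mu')$ is linked to $p$ if and only if $(t',\mu')\in W(t,\mu)$. The points $a$ and $b$ have the same unitary part and inverse absolute values. So in (\ref{linked}) we may take $y=xw_0$ and $y'=x'w_0$, where $w_0$ is the longest element of $W_a$, and we have $K=-w_0J$. Thus $F\simeq F'\simeq C_{w_0}$. By Lemma \ref{halftwist} the complex $X$ is equivalent to the coinvariant algebra $\C\ot_{D^J}D$. This module is self-dual, and it is the quotient of $D$ by a regular sequence of length $r$. The Koszul complex of that sequence gives the claim.
\end{pf}

\begin{cor}\label{richardson}
(i) Let $v,w\in W$, and put $t=q^{-\rho-w\rho}$ and $t'=q^{-\rho-v\rho}$. Then
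\[
HH_n^\sigma(\cA)_{w\rho-\rho,\,v\rho-\rho}\cong\bigoplus_{i+j=n}H^{l(w)-l(v)-i}(\mathrm{Ri}_{v,w},\C)\ot\Lambda^j\C^r .
\]

(ii) Let $\mu\in2P$ be a regular weight with $-\mu\in W\mu$, for instance $\mu=2\rho$. Then the untwisted homology of $\C_q[G/L_S]$ satisfies
\[
HH_n(\cB)_\mu\cong\bigoplus_vH^{l(w_0)-2l(v)-n}(\mathrm{Ri}_{v,vw_0},\C).
\]
Here $w_0$ is the longest element of $W$, and $v$ runs through the elements which are longest in their coset $W_Sv$.
\end{cor}

\begin{pf}
(i) The two pairs are $(wc,c)$ and $(vc,c)$ with $c=q^{-2\rho}$. So $X=\C\ot_D\Gamma_\emptyset(C_w^\vee C_v)$, and $D$ acts on it through $\C$. Now apply (\ref{rich}).

(ii) As in the preceding corollary $F\simeq C_{w_0}$, and now $a_0=b_0$ is regular with $W_{a_0}=W$. The $S$-dominant points of $Wa_0$ are the $va_0$ with $v$ as stated. For such a point $F'=C_{v^{-1}}C_v$. Since $C_{w_0}\simeq C_{v^{-1}}C_{vw_0}$, we get $F^\vee F'\simeq C_{vw_0}^\vee C_v$. Again (\ref{rich}) applies.
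\end{pf}

\subsection{Cyclic and periodic cyclic homology}

\begin{theorem}\label{cyclic}
(i) In every nonzero weight, for $\cA$ and for $\cB$, the operator $\mathsf S$ vanishes. Hence $HH_n^\sigma\cong HC_n^\sigma\oplus HC_{n-1}^\sigma$ in these weights.

(ii) Let $t$ be antidominant. The weight zero mixed complexes of $\cB$ and $\cA$ are quasi-isomorphic, respectively, to $\C_t\ot_ZZ_S$ in degree $0$ and to $\Tor_*^Z(\C_t,\C_{t'})$, with both differentials zero.

(iii) For all $t,t'\in T$ one has
\[
\dim HP_0^{\sigma_t}(\cB)=|W/W_S|,\qquad HP_1^{\sigma_t}(\cB)=0 .
\]
The spaces $HP_0^\sigma(\cA)$ and $HP_1^\sigma(\cA)$ have dimension $2^{r-1}$ if $t'\in Wt$. Otherwise they vanish.
\end{theorem}

\begin{pf}
(i) Coarsen the grading to a $\Z$-grading in which the given weight has degree $m\neq0$. Let $C$ be the cyclic module of this weight, and let $C'$ be the degree $m$ part of the cyclic module of $\C[z^{\pm1}]$. Recording the degrees of the tensor factors defines a map of cyclic modules $C\to C\ot C'$, which is split by $z\mapsto1$. The mixed complex of $C'$ is quasi-isomorphic to $\C z^m\xrightarrow{d}\C z^{m-1}dz$. This is free over the exterior algebra on Connes' differential. By the Eilenberg-Zilber theorem \cite[4.3]{Lo} the same holds for $C\ot C'$ up to quasi-isomorphism. So $\mathsf S$ vanishes for $C\ot C'$, and hence for $C$.

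(ii) By Lemma \ref{BGlemma} one has $I_{(t,t)}\cong\C_t\ot_Z\cT(-,\C)$, and the values of $\cT(-,\C)$ are free over $Z$. Hence
\[
\Tor^\cT_*(I_{(t,t)},Y)\cong\Tor_*^Z(\C_t,Y(\C)).
\]
Now $Y^S(\C)=Z_S$ is projective of rank $|W/W_S|$ over the polynomial ring $Z$. Therefore the projection of $\Ch(I_{(t,t)},Y^S)$ onto its homology in degree $0$ is a $Z_S$-linear quasi-isomorphism of mixed complexes. This proves the claim for $\cB$. For $\cA$, note that $Y_{(t',t')}$ is resolved by the tensor product of $Y^\emptyset$ with the Koszul complex of the point $t'$ over $\C[T]$. Tensoring the quasi-isomorphism for $S=\emptyset$ with this Koszul complex gives the claim.

(iii) For antidominant $t$ this follows from (i) and (ii). Let $Y$ be $Y^S$ or $Y_{(t',t')}$. By (i) it remains to show that the periodic homology of $\Ch(I_{(t,t)},Y)$ is constant on the orbit $W_tt$.

Write $t=xa_0$ with $a_0$ antidominant and $x\neq1$ of minimal length in $W_t$. Choose $\beta\in\pi_t$ such that $\bar x=s_\beta x$ is shorter than $x$, and put $\bar t=\bar xa_0\neq t$. For a complex $\cG$ over $\cP_{c,c}$ let $\Psi(\cG)$ be the complex of $\cT$-modules represented by
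\[
\Kos\ot_D\theta_c^{a_0}\,\cC_{\bar x^{-1}}\,\cG\,\cC_{\bar x}\,\theta_{a_0}^c .
\]
By Proposition \ref{resol}, $\Psi$ takes $\id$, $\cC_\beta$ and $\cC_\beta\cC_\beta$ to resolutions of $I_{(\bar t,\bar t)}$, $I_{(t,\bar t)}$ and $I_{(t,t)}$. By (\ref{absorb}) there are distinguished triangles
\[
\id\to\Theta_\beta\to\cC_\beta,\qquad\cC_\beta\to\Theta_\beta\to\cC_\beta\cC_\beta .
\]
With $E=H^0(\Psi(\Theta_\beta))$ they give exact sequences
\[
0\to I_{(\bar t,\bar t)}\to E\to I_{(t,\bar t)}\to0,\qquad0\to I_{(t,\bar t)}\to E\to I_{(t,t)}\to0 .
\]

The composite $I_{(t,\bar t)}\to E\to I_{(t,\bar t)}$ is induced by an endomorphism of $\cF=\cC_{\bar x^{-1}}\cC_\beta\cC_{\bar x}$ in the homotopy category. By Proposition \ref{Vprop} and $F^\vee F\simeq D$, all such endomorphisms come from the inner action of $D$. Hence the composite is a scalar. If the scalar is nonzero then $I_{(\bar t,\bar t)}\cong I_{(t,t)}$. If it is zero we obtain an exact sequence
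\[
0\to I_{(t,\bar t)}\to I_{(\bar t,\bar t)}\to I_{(t,t)}\to I_{(t,\bar t)}\to0 .
\]
The two middle terms are stable, and hence so are the outer ones. The pair $(t,\bar t)$ has nonzero weight. By (i) and Proposition \ref{bar} the periodic homology of $\Ch(I_{(t,\bar t)},Y)$ vanishes. In both cases $t$ and $\bar t$ give the same periodic homology. Induction on $l(x)$ completes the proof.
\end{pf}

Finally we return to differential calculi. Let $\varphi$ be the Haar state of $\cA$. By the orthogonality relations $\varphi(fg)=\varphi(\sigma(g)f)$ for the modular automorphism $\sigma=\sigma_{q^{-2\rho},\,q^{2\rho}}$. Closed invariant integrals on covariant calculi give invariant cyclic cocycles with this twist \cite{KMT}, \cite{SW}. The point $q^{-2\rho}$ is antidominant. Dualizing Theorem \ref{cyclic}(ii) therefore gives the following statement. For the standard quantum sphere compare \cite{Ha}.

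\begin{cor}\label{cocycles}
Let $\sigma$ be the modular automorphism of a quantized flag manifold $\cB$. The $T$-invariant $\sigma$-twisted traces on $\cB$ form a space of dimension $|W/W_S|$. Every $T$-invariant twisted cyclic cocycle of degree $2k$ is cohomologous to $\mathsf S^k$ applied to a unique such trace. Every one of odd degree is a coboundary.
\end{cor}

\section{Appendix: Index of notation}

\begin{tabbing}
Section \ref{prel}:\qquad\=$\theta_c^d$, $\Theta_d$, $\cC_w$, $\cC_w^\vee$\qquad\=\kill
Section \ref{prel}:\>$R_a$, $\pi_a$, $W_a$\>integral roots of $a\in T$, basis, Weyl group\\
\>$p(t,\mu)$\>the pair $(tq^{-\mu},tq^\mu)$\\
\>$D$, $D^J$\>completed local ring of $T$, its invariants\\
\>$B_J$, $C_w$, $C_w^\vee$\>Soergel bimodules and Rouquier complexes\\
\>$\Gamma_J$\>part of a bimodule centralized by $D^J$\\
\>$X(p,p')$\>the complex of Definition \ref{Xdef}\\
Section \ref{QG}:\>$U$, $U_S$, $Z$\>enveloping algebra, Levi subalgebra, center\\
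\>$\cA$, $\cB$, $\sigma_{t,t'}$\>$\C_q[G]$, $\C_q[G/L_S]$, the twist\\
Section \ref{Verma}:\>$\Delta(a)$, $\nabla(a)$\>Verma and dual Verma module over $D$\\
\>$\tau$\>tautological point of $T(D)$\\
Section \ref{functors}:\>$\cP$, $\cP_a$, $\cP_{b,a}$\>categories of projective functors\\
\>$\theta_c^d$, $\Theta_d$, $\cC_w$\>translation, wall crossing, their complexes\\
\>$I_p$, $Y_p$, $\tilde I_p$, $\tilde Y_p$\>principal series, duals, deformations\\
Section \ref{equiv}:\>$\cT$, $\varrho$\>tube category and rotations\\
\>$Y^S$, $Z_S$\>$\cT_S(\C,-)$ and $\C[T]^{W_S}$\\
Section \ref{HH}:\>$\Ch(I,Y)$\>paracyclic bar construction
\end{tabbing}

\end{document}
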